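# Which Ramps Can a Smooth Spectrum Have?

Claude

*Autonomous unpublished manuscript*

## Abstract

The deterministic spectrum $E_n=\log n$ is known to have a linear ramp in its spectral form factor (SFF). We determine which other smooth spectra have ramps, and which ramp–plateau curves they can produce. Our tool is a formula for the time-averaged connected SFF of an arbitrary spectrum in terms of its gaps. When the gaps are monotone, its error is $O(1)$, uniformly in the spectrum, the cutoff and the time. For gaps $s_n$ decreasing to zero, we prove that there is a ramp $\sim t^\gamma$ if and only if $n^{1/\gamma}s_n$ has a finite nonzero limit. In particular, a linear ramp forces the spectrum to be logarithmic. We then solve the inverse problem. This gives an explicit $N$-level spectrum with decreasing gaps whose averaged connected SFF is the unitary random matrix curve $\min(t,N)$, with error $O(1)$, up to $\tau_*=10.8596\ldots$ Heisenberg times. No spectrum with slowly varying gaps can follow that curve further. We also show that the SFF of such spectra obeys a sum rule at every nontrivial zero of the Riemann zeta function, and that the GUE and GOE curves violate these rules.

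## 1 Introduction

Prompted by the normal modes of a black hole with a stretched horizon [1], Das, Garg, Krishnan and Kundu [2] asked whether a deterministic sequence can have a ramp. Their numerical evidence suggested three things:

- The spectrum $\log n$ has a ramp of slope 1 on a log-log plot.
- The spectrum $n^\alpha$ with $\alpha<1$ has a ramp of slope close to $1/(1-\alpha)$.
- Ramps tend to appear when $\lim\log_nE_n<1$.

They left necessary and sufficient conditions open.

Basu, Das and Krishnan [3] later derived the logarithmic ramp $\pi t/12$ from the mean values of the zeta function. They also obtained the exponent $1/(1-\alpha)$ by Poisson resummation. Belokon et al. [4] showed that the logarithmic ramp disappears on unfolding, and so is an effect of the smooth density of states. In the mathematical literature, the pair correlations of $\log n$ and $n^\alpha$ were computed by Parkkonen and Paulin [5] and by Sayous [6].

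These calculations start from a spectrum given by a formula and find its statistics. Here we ask the converse question: given a ramp, or a whole ramp–plateau curve, which smooth spectra produce it? We answer this completely for spectra with monotone gaps. For the ramp–plateau curve the answer covers a larger class as well.

Treating a slowly varying spectrum locally as a ladder and applying Poisson summation is an old idea. It underlies van der Corput's method [7] and the Berry–Tabor analysis [8], and it is used in [3]. The usual implementation by stationary phase needs control of several derivatives of $E_n$. The Montgomery–Vaughan mean value theorem [9] needs none, but it gives an asymptotic formula only on the plateau. The estimate in Section 2 needs no derivatives and holds at all times, which is what makes converse statements possible.

We work at infinite temperature and average over time, as in [3]. All decimals below are evaluations of closed-form expressions. The results are collected in the final section.

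## 2 A Heisenberg Time for Every Gap

Take any levels $E_1<\dots<E_N$, and set

$$
Z(t)=\sum_{n=1}^N e^{-itE_n},\qquad s_n=E_{n+1}-E_n,\qquad t_n=\frac{2\pi}{s_n}.
$$

We call $t_n$ the Heisenberg time of the $n$-th gap.

To remove the dip, we give the cell $I_n=[E_n,E_{n+1}]$ the smooth density $\bar\rho=1/s_n$. We then split $Z=Z_{cl}+Z_c$, where

$$
Z_{cl}(t)=\tfrac12\big(e^{-itE_1}+e^{-itE_N}\big)+\int_{E_1}^{E_N}\bar\rho(E)\,e^{-itE}dE .
$$

The connected part $Z_c$ is the Fourier transform of the real measure

$$
\sigma=\sum_{n<N}\sigma_n,\qquad \sigma_n=\tfrac12\delta_{E_n}+\tfrac12\delta_{E_{n+1}}-\frac{1}{s_n}\mathbf 1_{I_n}\,dE . \tag{2.1}
$$

If the gaps are monotone, $\bar\rho$ has total variation $2/\min s_n$ on the real line. Integration by parts then gives

$$
|Z(t)-Z_c(t)|\le 1+\frac{\max_n t_n}{\pi t}. \tag{2.2}
$$

So $|Z_c|^2$ describes the ordinary SFF once the dip has decayed.

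A *window* is a real, even, smooth function $w$ of compact support. We write

$$
\langle f\rangle_T=\frac1T\int_0^\infty w(t/T)f(t)\,dt,\qquad W(x)=x\sum_{m\ge1}w(mx).
$$

A narrow bump of unit area near $t/T=1$ gives the usual running average. We measure the roughness of the gaps by

$$
V(T)=\sum_{j=1}^{N}\big|\phi(Ts_j)-\phi(Ts_{j-1})\big|,\qquad \phi(s)=\frac{s}{1+s},\qquad s_0=s_N=0 .
$$

Monotone gaps have $V\le2$. Gaps consisting of $p$ monotone runs have $V\le p+2$.

**Theorem 1.** *For every finite spectrum and every $T>0$,*

$$
\Big|\,\langle|Z_c|^2\rangle_T-\sum_{n<N}W(t_n/T)\Big|\le C_w\,V(T), \tag{2.3}
$$

*where $C_w$ depends only on the window.*

In other words, $|Z_c(t)|^2$ may be replaced inside a time average by

$$
\sum_n\sum_{m\ge1}t_n\,\delta(t-mt_n).
$$

Each gap is silent until its own Heisenberg time, and afterwards it contributes 1 on average. A ramp therefore counts the gaps that have been resolved. For monotone gaps the error is bounded, while the plateau has height $N$.

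**Proof.** Rescale energies so that $T=1$. The function $k(x)=\int_0^\infty w(t)\cos(tx)\,dt$ is even and Schwartz, and

$$
\langle|Z_c|^2\rangle_1=\sum_{n<N}\int (k*\sigma)\,d\sigma_n . \tag{2.4}
$$

In the $n$-th term we compare $\sigma$ with the ladder that continues the $n$-th cell periodically,

$$
L_n=\sum_{l\in\mathbb Z}\delta_{E_n+ls_n}-\frac{dE}{s_n}.
$$

Poisson summation gives

$$
(k*L_n)(x)=t_n\sum_{m\ge1}w(mt_n)\cos\big(mt_n(x-E_n)\big).
$$

Each cosine equals 1 at both ends of $I_n$ and has mean zero on it. Hence

$$
\int(k*L_n)\,d\sigma_n=W(t_n). \tag{2.5}
$$

To estimate $\sigma-L_n$, introduce the half-ladders

$$
H_s=\tfrac12\delta_0+\sum_{l\ge1}\delta_{ls}-\frac1s\mathbf 1_{x>0}\,dx,\qquad H_0=0 .
$$

Let $H_s^+[E]$ be the translate of $H_s$ starting at $E$, and let $H_s^-[E]$ be its mirror image about $E$. Then

$$
\sigma_j=H^+_{s_j}[E_j]-H^+_{s_j}[E_{j+1}]=H^-_{s_j}[E_{j+1}]-H^-_{s_j}[E_j],
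$$

$$
L_n=H^-_{s_n}[E_n]+\sigma_n+H^+_{s_n}[E_{n+1}].
$$

Use the first expression for $\sigma_j$ when $j>n$ and the second when $j<n$. This gives the exact identity

$$
\sigma-L_n=\sum_{j=n+1}^{N}\big(H^+_{s_j}-H^+_{s_{j-1}}\big)[E_j]\;-\;\sum_{j=1}^{n}\big(H^-_{s_j}-H^-_{s_{j-1}}\big)[E_j]. \tag{2.6}
$$

Every term is a difference of two half-ladders that start at the same level and point away from $I_n$. Appendix A shows that for any Schwartz function $g$ and all $s,s',d\ge0$,

$$
\Big|\int g(x+d)\,d(H_s-H_{s'})(x)\Big|\le C_g\,\frac{|\phi(s)-\phi(s')|}{(1+d)^2}. \tag{2.7}
$$

Let $u_{nj}$ be the convolution of $k$ with the $j$-th term of (2.6), and put $\Delta_j=|\phi(s_j)-\phi(s_{j-1})|$. Applying (2.7) to $k$ and to $k''$, with $d=|x-E_j|$, gives

$$
|u_{nj}(x)|+|u_{nj}''(x)|\le \frac{C\Delta_j}{(1+|x-E_j|)^2}\qquad(x\in I_n).
$$

We claim that, with a larger $C$,

$$
\Big|\int u_{nj}\,d\sigma_n\Big|\le C\Delta_j\int_{I_n}\frac{dx}{(1+|x-E_j|)^2}. \tag{2.8}
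$$

For $s_n\le1$, this follows from the trapezoid rule bound $|\int u\,d\sigma_n|\le\frac{s_n}{8}\int_{I_n}|u''|$. For $s_n>1$, bound the three pieces of $\sigma_n$ separately. The two point masses are covered because $(1+|x-E_j|)^{-2}$ changes by at most a factor 4 over a unit interval.

The cells do not overlap, so the sum of (2.8) over $n$ is at most $2C\Delta_j$. Summing over $j$ and using (2.4) and (2.5) proves the theorem. ∎

## 3 Exactly When Is There a Ramp?

Now let the spectrum be infinite, with non-increasing gaps $s_n\to0$. Appendix B shows that $Z_c(t)$ converges as $N\to\infty$, uniformly on bounded time intervals. So (2.3) continues to hold, with $V\le2$.

The same appendix shows that $Z_c(t)=\zeta(it)+O(1)$ when $E_n=\log n$. Thus $|Z_c|^2$ extends the eternal ramp of [2] to all such spectra, without analytic continuation.

Put

$$
\bar K(T)=\frac1T\int_0^T|Z_c(t)|^2dt .
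$$

We say that the spectrum has the ramp $At^\gamma$ if $\bar K(T)\sim AT^\gamma/(1+\gamma)$.

**Theorem 2.** *Let $\gamma>0$.*

*(a) The spectrum has a ramp $At^\gamma$ with $A>0$ if and only if $n^{1/\gamma}s_n$ converges to some $c\in(0,\infty)$. In that case*

$$
A=\gamma\,\zeta(1+\gamma)\Big(\frac{c}{2\pi}\Big)^{\gamma}. \tag{3.1}
$$

*(b) The log-log slope $\log\bar K(T)/\log T$ tends to $\gamma$ if and only if $\log s_n/\log n\to-1/\gamma$.*

For $\gamma=1$, the ramp is $At$ exactly when $ns_n\to12A/\pi$. This implies $E_n\sim(12A/\pi)\log n$. Among spectra with decreasing gaps, the logarithm is therefore asymptotically the only one with a linear ramp.

**Proof.** Define

$$
S(T)=T\bar K(T),\qquad I(T)=\sum_n t_n\lfloor T/t_n\rfloor,\qquad \mathcal N(T)=\#\{n:t_n\le T\}.
$$

The sum in (2.3) equals $T^{-1}\int w(t/T)\,dI(t)$. Choose $0\le w\le1$, equal to 1 on $[0,1]$ and vanishing beyond $1+\epsilon$. Theorem 1 then gives

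$$
S(T)\le I\big((1+\epsilon)T\big)+C_\epsilon T,\qquad I(T)\le S\big((1+\epsilon)T\big)+C_\epsilon T. \tag{3.2}
$$

Since $y/2\le\lfloor y\rfloor\le y$ for $y\ge1$, we have $\frac12T\mathcal N(T)\le I(T)\le T\mathcal N(T)$. Taking $\epsilon=1$, we find

$$
\tfrac14\mathcal N(T/2)-C\le\bar K(T)\le2\mathcal N(2T)+C. \tag{3.3}
$$

The $t_n$ are non-decreasing, so $\log\mathcal N(T)/\log T\to\gamma$ exactly when $\log t_n/\log n\to1/\gamma$. This proves (b).

For (a), let $\epsilon\to0$ in (3.2). The ramp is then $At^\gamma$ exactly when $I(T)\sim AT^{1+\gamma}/(1+\gamma)$. Put $J(T)=\sum_{t_n\le T}t_n$. With $\mu$ the Möbius function,

$$
I(T)=\sum_{m\ge1}J(T/m),\qquad J(T)=\sum_{m\ge1}\mu(m)\,I(T/m).
$$

Both functions vanish near $T=0$. If either is asymptotic to a multiple of $T^{1+\gamma}$, it is therefore $O(T^{1+\gamma})$ for all $T>0$, and dominated convergence applies to the corresponding sum. Our condition becomes

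$$
J(T)\sim\frac{A\,T^{1+\gamma}}{(1+\gamma)\,\zeta(1+\gamma)} .
$$

Since $dJ=t\,d\mathcal N$, integration by parts shows that this is equivalent to $\mathcal N(T)\sim AT^\gamma/(\gamma\zeta(1+\gamma))$. That in turn is equivalent to $t_n\sim(\gamma\zeta(1+\gamma)\,n/A)^{1/\gamma}$, which is (a). ∎

Table 1 lists some consequences. Decreasing sequences are reflected by $E\to-E$. Finitely many initial levels may be discarded, since this changes $Z_c$ by $O(1)$.

| $E_n$ | Asymptotic gap | Ramp |
|---|---|---|
| $\log n$ | $1/n$ | $\pi t/12$ |
| $n^\alpha$, $\ 0\ne\alpha<1$ | $\lvert\alpha\rvert n^{\alpha-1}$ | $\gamma\zeta(1+\gamma)(\lvert\alpha\rvert t/2\pi)^\gamma$, $\ \gamma=\frac1{1-\alpha}$ |
| $b^{1/n}$, $\ b>1$ | $(\log b)/n^2$ | $\frac12\zeta(\frac32)\,(t\log b/2\pi)^{1/2}$ |
| $n^{1/n}$ | $(\log n)/n^2$ | slope $\frac12$, but not a pure power |
| $(\log n)^2$ | $2(\log n)/n$ | of order $t\log t$ |
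| $1-2^{-n}$ | $2^{-n-1}$ | of order $\log t$ |

*Table 1: Ramps from Theorem 2 and from (3.3). The first row and the exponent in the second agree with [3].*

We can now assess the criterion of [2]. Suppose that $E_n>0$ and $\log_nE_n\to\alpha\in(0,1)$. With $M=\lceil n^{1+\epsilon}\rceil$, monotonicity of the gaps gives

$$
\frac{E_M-E_n}{M}\le s_n\le \frac{E_n}{n-1}.
$$

Hence $\log s_n/\log n\to\alpha-1$, and the slope is $1/(1-\alpha)$. The criterion is correct in this range.

At $\alpha=0$ it is not sufficient for a power law, as the last row of the table shows. The row above shows that slope 1 on a log-log plot is weaker than a linear ramp.

## 4 Ten Heisenberg Times of a Random Matrix

We now restore the cutoff and ask for the whole curve. Consider a family of $N$-level spectra with $N\to\infty$, and a unit of time $t_H$ that may depend on $N$.

We call the family *slowly varying* if $V(t_H)=o(N)$. This includes every family whose gaps have $o(N)$ monotone runs. We say that it *has form factor $\kappa$ on $(0,X)$* if

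$$
\frac1N\langle|Z_c|^2\rangle_{t_H}\longrightarrow\int_0^\infty w(\tau)\,\kappa(\tau)\,d\tau
$$

for every window supported in $0<|\tau|<X$. In this normalization the bulk GUE form factor is $\min(\tau,1)$ [10].

For example, take $s_n\sim cn^{-1/\gamma}$, truncate at $N$ levels, and put $t_H=t_{N-1}$. The ratios $t_n/t_H$ have limiting density $\gamma x^{\gamma-1}$ on $[0,1]$, so Theorem 1 gives

$$
\kappa(\tau)=\gamma\,\tau^\gamma\sum_{m\ge\tau}m^{-1-\gamma}. \tag{4.1}
$$

This is the time-domain counterpart of the pair correlations in [5, 6]. For $\log n$ the curve rises to $\pi^2/6$, drops abruptly by 1, and approaches the plateau as a sawtooth. The logarithm thus has the random matrix slope but a different shape. The next result says which shapes are available.

**Theorem 3.** *Let $X<\infty$. Let $\kappa$ be bounded and measurable on $(0,X)$, with $\kappa(\tau)=O(\tau^\epsilon)$ at $0$ for some $\epsilon>0$. Define*

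$$
q(x)=\sum_{m\ge1}\frac{\mu(m)}{m}\,\kappa\Big(\frac xm\Big),\qquad F(x)=\int_0^x\frac{q(y)}{y}\,dy. \tag{4.2}
$$

*A slowly varying family with form factor $\kappa$ on $(0,X)$ exists if and only if*

$$
q\ge0\ \text{ almost everywhere on }(0,X),\qquad F(X)\le1. \tag{4.3}
$$

*In any such family, the fraction of gaps with $t_n\le xt_H$ tends to $F(x)$ for $x<X$.*

*When (4.3) holds, the gaps can be chosen non-increasing and such that*

$$
\langle|Z_c|^2\rangle_T=N\,\langle\kappa(t/t_H)\rangle_T+O_w(1), \tag{4.4}
$$

*uniformly over all $N$ and $T$ for which $w(t/T)$ vanishes on $t\ge Xt_H$.*

**Proof.** Poisson summation gives

$$
W(x)=k(0)-\tfrac12w(0)\,x+2\sum_{l\ge1}k(2\pi l/x).
$$

So $W$ is $C^1$ on $[0,\infty)$, with $W(0)=\int_0^\infty w$. By its definition, $W$ also vanishes for large $x$. In particular it is continuous on $[0,\infty]$ and has finite total variation.

*Necessity.* Along a subsequence, the empirical distribution of $t_n/t_H$ converges to a probability measure $\nu$ on $[0,\infty]$. Theorem 1 gives $\int w\kappa=\int W\,d\nu$. Hence, as measures on $(0,X)$,

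$$
\kappa(\tau)\,d\tau=\nu(\{0\})\,d\tau+\sum_{m\ge1}\int_{(0,\infty)}x\,\delta_{mx}\,d\nu(x). \tag{4.5}
$$

All terms on the right are non-negative, and $\kappa\to0$ at the origin. So $\nu(\{0\})=0$.

Put $J_\nu(\tau)=\int_{(0,\tau]}x\,d\nu$. Integrating (4.5) gives

$$
\int_0^\tau\kappa=\sum_{m\ge1}J_\nu(\tau/m).
$$

In particular $J_\nu(\tau)=O(\tau^{1+\epsilon})$, so Möbius inversion is justified by absolute convergence. It yields

$$
J_\nu(\tau)=\sum_{m\ge1}\mu(m)\int_0^{\tau/m}\kappa=\int_0^\tau q .
$$

Thus $d\nu=q(x)\,dx/x$ on $(0,X)$, whichever subsequence was chosen. This proves (4.3) and identifies $F$.

*Sufficiency.* For $0<y\le F(X)$, let $x(y)$ be the least solution of $F(x)=y$. For $F(X)<y\le1$, put $x(y)=X$. Define the spectrum by

$$
E_1=0,\qquad E_{n+1}-E_n=\frac{2\pi}{t_H\,x(n/N)}. \tag{4.6}
$$

The gaps are non-increasing, so $V\le2$.

Let $\lambda=t_H/T$. Since $x(y)$ is monotone, the total variation of $y\mapsto W(\lambda x(y))$ is at most that of $W$. Comparing a Riemann sum with its integral gives

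$$
\sum_{n<N}W\big(\lambda x(n/N)\big)=N\int_0^1W\big(\lambda x(y)\big)\,dy+O_w(1).
$$

The support condition gives $W(\lambda X)=0$. The integral therefore equals

$$
\int_0^XW(\lambda x)\,\frac{q(x)}x\,dx=\lambda\int_0^Xw(\lambda\tau)\sum_{m\ge1}\frac{q(\tau/m)}m\,d\tau .
$$

By Möbius inversion of (4.2), the last sum is $\kappa(\tau)$. Theorem 1 now gives (4.4). ∎

For the random matrix curve, the two conditions can be checked by hand.

**Theorem 4.** *A slowly varying family can have form factor $\min(\tau,1)$ on $(0,X)$ if and only if*

$$
X\le\tau_*=\frac{1330\,\pi^2}{9059\,\pi^2-88200}=10.8596\ldots \tag{4.7}
$$

*For $X=\tau_*$ and $t_H=N$, the spectrum (4.6) satisfies*

$$
\langle|Z_c|^2\rangle_T=\langle\min(t,N)\rangle_T+O_w(1) \tag{4.8}
$$

*whenever $w(t/T)$ vanishes on $t\ge\tau_*N$.*

**Proof.** Write $a=1/\zeta(2)=6/\pi^2$. For $\kappa=\min(\tau,1)$, the functions in (4.2) are

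$$
q(x)=\sum_{m\le x}\frac{\mu(m)}m+x\Big(a-\sum_{m\le x}\frac{\mu(m)}{m^2}\Big),\qquad F(x)=q(x)+\sum_{m\le x}\frac{\mu(m)}m\log\frac xm . \tag{4.9}
$$

The function $q$ is continuous and piecewise linear, with $q(0)=0$. Its corners are at the squarefree integers, where it takes the following values.

| $x$ | $q(x)$ | Value |
|---|---|---|
| 1 | $a$ | $0.60793$ |
| 2 | $2a-1$ | $0.21585$ |
| 3 | $3a-7/4$ | $0.07378$ |
| 5 | $5a-109/36$ | $0.01186$ |
| 6 | $6a-272/75$ | $0.02090$ |
| 7 | $7a-319/75$ | $0.00216$ |
| 10 | $10a-4463/735$ | $0.00716$ |
| 11 | $11a-32773/4900$ | $-0.00117$ |

So $q>0$ on $(0,10]$. On $[10,11]$ we have

$$
q(x)=\frac{19}{210}-\Big(\frac{9059}{14700}-\frac6{\pi^2}\Big)x,
$$

which changes sign at $\tau_*$. The first condition in (4.3) therefore holds exactly when $X\le\tau_*$.

The second condition then holds too, because

$$
F(\tau_*)=\frac{19}{210}\log\tau_*+\frac7{30}\log2+\frac{\log3}6+\frac{\log5}{10}+\frac{\log7}7\approx0.99956<1 .
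$$

Theorem 3 gives both assertions. ∎

The spectrum in (4.8) is easy to describe. For $x\le1$ we have $F(x)=6x/\pi^2$, so

$$
E_{n+1}=\frac{12}{\pi}\Big(1+\frac12+\dots+\frac1n\Big)\qquad\text{for } n\le\frac{6N}{\pi^2}.
$$

The lowest 61% of the levels are logarithmic. The remaining levels, fixed by (4.6) and (4.9), remove the overshoot and the sawtooth of (4.1) in this range of times. What is left is the random matrix ramp, its kink and a flat plateau.

The kink is also in the right place. The limiting mean of $t_n/t_H$ is $\int_0^{\tau_*}q+\tau_*(1-F(\tau_*))\approx0.996$. So $t_H$ is within half a percent of $2\pi$ times the average density seen by a level.

By (2.2), this spectrum has $|Z-Z_c|=O(N/t)$ for $t\le\tau_*N$. The ordinary SFF $|Z|^2$, with nothing subtracted, therefore follows the same averaged curve once $t\gg N^{2/3}$.

In the other direction, suppose a family has form factor $\min(\tau,1)$ on $(0,X)$ with $X>\tau_*$. Applying Theorem 4 to subsequences gives $\liminf V(t_H)/N>0$. Its gaps must then switch between growing and shrinking at a positive fraction of all levels.

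## 5 Where the Riemann Zeros Come In

The failure at $\tau_*$ could look like an accident of small integers. In fact the zeros of $\zeta$ force a failure at some finite time. This also supplies a link between the logarithmic ramp and the zeros, a question raised in [2].

**Theorem 5.** *Suppose a slowly varying family has form factor $\kappa$ on $(0,\infty)$. Assume that $\kappa$ is bounded, that $\kappa=O(\tau^\epsilon)$ at $0$, and that $D(\tau)=\int_0^\tau(1-\kappa)$ is bounded. Let $\nu$ be the limiting distribution of $t_n/t_H$. Then for $0<\operatorname{Re}z<1$,*

$$
\int_0^\infty\big(1-\kappa(\tau)\big)\,\tau^{-z}\,d\tau=-\zeta(z)\int x^{1-z}\,d\nu(x). \tag{5.1}
$$

*In particular, the left side vanishes at every nontrivial zero of $\zeta$.*

**Proof.** Integrating (4.5) gives

$$
D(\tau)=\nu(\{\infty\})\,\tau+\int_{(0,\infty)} x\,\{\tau/x\}\,d\nu(x),
$$

where $\{\tau/x\}$ is the fractional part. Since $D$ is bounded, $\nu(\{\infty\})=0$.

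Multiply by $\tau^{-z-1}$ and integrate over $\tau$. The integrand defining $D$ is non-negative and $0\le D\le\min(\tau,C)$, so Fubini's theorem applies. On the right we use the classical formula [11]

$$
\int_0^\infty\{u\}\,u^{-z-1}du=-\frac{\zeta(z)}{z},\qquad 0<\operatorname{Re}z<1 .
$$

On the left we integrate by parts, which also shows that the improper integral in (5.1) converges. ∎

The same Mellin transform of dilated fractional parts underlies the Nyman–Beurling approach to the Riemann hypothesis [12].

For the truncated $\log n$ spectrum, $\nu$ is uniform on $[0,1]$ and (5.1) equals $-\zeta(z)/(2-z)$. The zeros of $\zeta$ in the strip are thus precisely the zeros of this transform of its ramp–plateau curve. For the GUE, the left side of (5.1) is $1/((1-z)(2-z))$, which never vanishes.

The GOE is excluded as well. Its form factor [10] is given by

$$
1-\kappa(\tau)=\begin{cases}1-2\tau+\tau\log(1+2\tau),&\tau\le1,\\[2pt] \tau\log\dfrac{2\tau+1}{2\tau-1}-1,&\tau\ge1.\end{cases}
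$$

The second branch minus the first is $-\frac23(\tau-1)^3+O((\tau-1)^4)$. So $e^{y/2}(1-\kappa(e^y))$ is $C^2$, and its third derivative jumps by $-4$ at $y=0$. On each side of that point it is smooth, with exponentially decaying derivatives.

Repeated integration by parts shows that at $z=\frac12+i\theta$ the left side of (5.1) is $-4\theta^{-4}+O(\theta^{-5})$. This is nonzero for large $\theta$. But by Hardy's theorem [11], $\zeta$ has zeros on the critical line at arbitrarily large heights. No slowly varying family has the GOE form factor at all times.

## 6 Discussion

For spectra with monotone gaps, the averaged connected SFF is determined up to a bounded error by the list of gaps. A power law ramp is equivalent to power law gaps, and a linear ramp is equivalent to $s_n\sim c/n$. The ramp–plateau curves available to slowly varying spectra are exactly those satisfying (4.3). They include the GUE curve up to $\tau_*$ Heisenberg times and no further.

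These results sharpen the warning in [2, 4] against reading a ramp as evidence of chaos. The spectrum (4.6) contains no randomness, and its gaps never increase. Yet it reproduces the coefficient of the ramp, the kink and the height of the plateau. A time-averaged connected SFF, measured up to ten Heisenberg times, cannot distinguish it from the GUE at leading order. Lagarias and Rodgers [13] studied a related kind of imitation, in which points on a fixed lattice mimic GUE correlations within a limited bandwidth. Their sequences are sampled from a random process.

The spacing distribution does tell the two apart, and Theorem 3 shows that it must. If $\kappa(\tau)\sim A\tau$ at small $\tau$, dominated convergence in (4.2) gives $F(x)\sim6Ax/\pi^2$. The fraction of gaps exceeding $r\cdot2\pi/t_H$ then decays only as $1/r$, whereas Wigner–Dyson laws have Gaussian tails. For slowly varying spectra, a linear ramp therefore rules out a Wigner–Dyson distribution of the raw gaps.

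Two matters lie outside our results. We have computed time averages, and we make no claim about the fluctuations around them. Also, noise comparable to the level spacing, as used in [2] to produce level repulsion, makes $V$ of order $N$. Theorem 1 then remains true but no longer determines the leading term. It would be interesting to find the least roughness $V/N$ that allows the GUE curve at all times.

## Appendix A: Comparing Two Half-Ladders

We prove (2.7). Put $G(x)=g(x+d)$ and $f(s)=\int G\,dH_s$.

For any Schwartz function $G$, two integrations by parts on each interval $[ls,(l+1)s]$ give

$$
\int G\,dH_s=\frac s2\int_0^\infty\{x/s\}\big(1-\{x/s\}\big)\,G''(x)\,dx .
$$

Hence

$$
\Big|\int G\,dH_s\Big|\le\frac s8\int_0^\infty|G''|. \tag{A.1}
$$

In particular $f$ is continuous at $0$, with $f(0)=0$. For $s>0$,

$$
f'(s)=\sum_{l\ge1}l\,G'(ls)+\frac1{s^2}\int_0^\infty G=\frac1s\int xG'(x)\,dH_s(x).
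$$

For $s\le1$, apply (A.1) to the function $xG'(x)$. This gives

$$
|f'(s)|\le\frac18\int_0^\infty\big|(xG')''\big| .
$$

For $s\ge1$, the first expression for $f'$ gives

$$
|f'(s)|\le\frac1{s^2}\Big(\zeta(2)\sup_{x\ge0}x^3|G'(x)|+\int_0^\infty|G|\Big).
$$

Because $g$ is Schwartz and $0\le x\le x+d$, all the integrals and the supremum here are $O_g((1+d)^{-2})$. Therefore

$$
|f'(s)|\le \frac{C_g}{(1+d)^{2}(1+s)^{2}}=\frac{C_g\,\phi'(s)}{(1+d)^2}.
$$

Integrating from $s'$ to $s$ proves (2.7).

## Appendix B: Removing the Cutoff

We use the summation by parts behind the Kusmin–Landau inequality [7]. For $0<ts_n\le\pi$, direct calculation gives

$$
\int e^{-itE}d\sigma_n=i\,h(ts_n)\big(e^{-itE_n}-e^{-itE_{n+1}}\big),\qquad h(\theta)=\frac1\theta-\frac12\cot\frac\theta2 .
$$

On $(0,\pi]$ the function $h$ increases from $0$ to $1/\pi$. The differences in brackets telescope, so their partial sums have modulus at most 2. For non-increasing gaps and $ts_M\le\pi$, Abel's inequality gives

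$$
\Big|\sum_{n=M}^{M'}\int e^{-itE}d\sigma_n\Big|\le2h(ts_M). \tag{B.1}
$$

If $s_n\to0$, it follows that $Z_c$ converges uniformly on bounded time intervals.

Finally, take $E_n=\log n$ and $t\ge1$. Let $u(E)=\frac12-(E-E_n)/s_n$ on each cell $I_n$, and $u=0$ outside $[E_1,E_N]$. Then $\sigma=du$, so

$$
Z_c(t)=it\int u(E)\,e^{-itE}dE .
$$

Expanding $1/s_n=n+\frac12+O(1/n)$ gives $\bar\rho=e^E+u+O(e^{-E})$ on $[E_1,E_N]$. Substituting this in $Z=Z_{cl}+Z_c$, we obtain

$$
\sum_{n\le N}n^{-it}-\frac{N^{1-it}}{1-it}-\frac12N^{-it}=\Big(1+\frac1{it}\Big)Z_c(t)+O(1),
$$

uniformly in $N$ and $t$. By the Euler–Maclaurin formula, the left side tends to $\zeta(it)$ as $N\to\infty$.

Only $O(t)$ cells have $ts_n>\pi$, and each contributes at most 2 to $|Z_c|$. The other cells contribute $O(1)$ in total, by (B.1). So $Z_c(t)=O(t)$, and the untruncated connected part satisfies $Z_c(t)=\zeta(it)+O(1)$.
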